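\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{{\mathbf p}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mlt}{\operatorname{mlt}}
\newcommand{\gcr}{\operatorname{gcr}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Stresses at the Dirac Threshold}
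\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a graph $G$ on $n\ge d+2$ vertices has minimum degree at least
$(n+d)/2-1$, the bound that forces $d$-connectivity. We show that a generic
framework of $G$ in $\RR^d$ cannot have both a stress and a flex, so $G$ is
generically rigid exactly when it has at least $dn-\binom{d+1}{2}$ edges. This
proves the minimum degree conjecture of Krivelevich, Lew and Michaeli for all $n$
and $d$. We also show that $G$ is generically globally rigid exactly when it is
$(d+1)$-connected and has more than $dn-\binom{d+1}{2}$ edges. Thus Hendrickson's
conjecture holds for these graphs. For every $d\ge3$, both results fail if the
degree bound is lowered by $1/2$. As an application, we find the least minimum
degrees that force rigidity and global rigidity.
\end{abstract}

\section{Introduction}\label{sec:intro}

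Let $G$ be a graph with $n>d$ vertices, $m$ edges and minimum degree $\delta$. A
generic framework of $G$ in $\RR^d$ has a space of equilibrium stresses, of
dimension $s$, and a space of non-trivial infinitesimal flexes, of dimension $f$.
Maxwell's count fixes the difference:
\begin{equation}\label{eq:maxwell}
  s-f=m-dn+\binom{d+1}{2}.
\end{equation}
The graph is generically rigid exactly when $f=0$. So counting edges decides
rigidity in any class of graphs for which $s$ and $f$ are never both positive. In
general they can be. Two large cliques with $d-1$ common vertices carry many
stresses, and they also flex.

Global rigidity raises a similar issue. Hendrickson \cite{hendrickson} proved
that, for $n\ge d+2$, a generically globally rigid graph is $(d+1)$-connected and
stays rigid when any one edge is deleted. He conjectured the converse. It holds
for $d\le2$ \cite{jj}, but Connelly \cite{connelly91} showed that it fails for
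every $d\ge3$. For $d=3$, the graph $K_{5,5}$ is a counterexample.

One may hope that a degree condition, in the manner of Dirac's theorem on
Hamilton cycles, removes these difficulties. The natural candidate is
\begin{equation}\label{eq:dirac}
  \delta\ge\frac{n+d}{2}-1,
\end{equation}
which is what it takes to force $d$-connectivity. Krivelevich, Lew and Michaeli
proposed that \eqref{eq:dirac} gives rigidity, provided that $\delta$ is also
large enough to force the number of edges required by \eqref{eq:maxwell}.

\begin{conjecture}[\cite{klm}]\label{conj:klm}
Let $1\le d<n$. If
$\delta\ge\max\left\{\frac{n+d}{2}-1,\ 2d-\frac{d(d+1)}{n}\right\}$, then $G$ is
generically rigid in $\RR^d$.
\end{conjecture}

They proved this for $d=O(\sqrt n)$. Jord\'an, Liu and Vill\'anyi \cite{jlv}
proved it for $d\le n/29$ and for $d\le3$. They also showed that
$\delta\ge n/2+d-1$ always suffices, and deduced corresponding bounds for global
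rigidity. At the other extreme, Haslegrave, Michaeli and Nixon \cite{hmn} treat
graphs with $\delta\ge n-3$, apart from two types of component in the complement.
A dual statement for complements of maximum degree two appears in
\cite[Lemma 3.3]{jt}. These arguments use matroid theory and operations on
graphs, and they leave most of the range $d>n/29$ open.

\paragraph{Results and guide to reading}
Our first result says that, under \eqref{eq:dirac}, only the number of edges
matters. It contains Conjecture~\ref{conj:klm}.

\begin{theorem}\label{thm:rigid}
Let $1\le d<n$ and $\delta\ge(n+d)/2-1$. Then $s=0$ or $f=0$. In particular, $G$
is generically rigid in $\RR^d$ if and only if $m\ge dn-\binom{d+1}{2}$.
\end{theorem}

The second characterizes global rigidity in the same range. It implies
Hendrickson's conjecture there, since a graph that stays rigid after losing an
edge has more than $dn-\binom{d+1}{2}$ edges.

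\begin{theorem}\label{thm:global}
Let $d\ge1$, $n\ge d+2$ and $\delta\ge(n+d)/2-1$. Then $G$ is generically
globally rigid in $\RR^d$ if and only if it is $(d+1)$-connected and
$m>dn-\binom{d+1}{2}$.
\end{theorem}

Both come from one inequality, which needs no hypothesis on degrees. Let $r$ be
the largest rank of a stress matrix of a generic framework. We call $k=n-d-1-r$
the \defn{stress deficiency} of $G$.

\begin{theorem}\label{thm:ineq}
If $s>0$, then
\[
  f\le k\left(\frac{n+d}{2}-1-\delta\right).
\]
\end{theorem}

Our starting point is the method of Connelly, Gortler and Theran \cite{gps}. They
write a stress matrix of any signature as the Gram matrix of an orthogonal
representation, under a complex or pseudo-Euclidean form. They then let the
framework vary and count parameters one vertex at a time, following Lov\'asz, Saks
and Schrijver \cite{lss} and Alfakih \cite{alfakih}. Their stresses have rank
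$n-d-1$, and their representations are in general position. We apply the method to
stresses of lower rank, for which general position fails. The vertex-by-vertex
construction is then unavailable, but we can still make the count in a tangent
space.

Section~\ref{sec:or} sets up the representations. In Section~\ref{sec:arnold} we
measure how far a stress matrix is from having Colin de Verdi\`ere's Strong Arnold
Property \cite{cdv}. (See \cite{lv} for earlier uses of this property in
rigidity.) The obstructions form a space of dimension $\binom{k+1}{2}+f$, and they
all vanish, as bilinear forms, on one large space of deformations.
Section~\ref{sec:leading} compares these two facts by passing to leading entries,
a device that Meshulam \cite{meshulam} used for spaces of matrices of bounded
rank. This gives Theorems~\ref{thm:ineq} and~\ref{thm:rigid}.
Section~\ref{sec:equality} analyzes the case of equality and proves
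Theorem~\ref{thm:global}. Examples and applications are in Section~\ref{sec:apps}.

\section{Background}\label{sec:background}

The vertices of $G$ are $1,\dots,n$. We write $H$ for the complement of $G$, and
$N(i)$ for the set of neighbors of $i$ \emph{in $H$}. Unless we say otherwise,
$n\ge d+2$. We put
\[
  D=n-d-1,\qquad \Delta=n-1-\delta,
\]
so that $\Delta$ is the maximum degree of $H$. Condition \eqref{eq:dirac} reads
$2\Delta\le D+1$, and \eqref{eq:maxwell} reads
\begin{equation}\label{eq:maxwell2}
  s-f=\binom{D+1}{2}-|E(H)|.
\end{equation}

\subsection{Stresses}

Let $\p$ be a configuration of $n$ points that affinely spans $\RR^d$, and let $P$
be the $n\times(d+1)$ matrix with rows $(\p_i^t,1)$. A \defn{stress matrix} of the
framework $(G,\p)$ is a symmetric $n\times n$ matrix $\Omega$ such that
$\Omega P=0$ and $\Omega_{ij}=0$ for all $ij\in E(H)$. Stress matrices correspond
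linearly and bijectively to equilibrium stresses, and they have rank at most $D$.
The configuration is \defn{generic} if its coordinates satisfy no non-zero
polynomial over $\QQ$.

A \defn{Gale dual} of $\p$ is a $D\times n$ matrix $V$ of rank $D$ with $VP=0$. It
is unique up to row operations. We denote its columns by $v_1,\dots,v_n$.

\subsection{Rigidity}

A framework is \defn{globally rigid} if every framework in $\RR^d$ with the same
edge lengths is congruent to it. It is \defn{rigid} if this holds for all
sufficiently close frameworks. A graph has one of these properties
\defn{generically} if all of its generic frameworks do. By Asimow and Roth
\cite{ar}, generic rigidity is equivalent to $f=0$. We need two more results.

\begin{theorem}[\cite{connelly05}]\label{thm:connelly}
A generic framework with a stress matrix of rank $n-d-1$ is globally rigid.
\end{theorem}

\begin{theorem}[\cite{hendrickson}]\label{thm:hendrickson}
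If $n\ge d+2$ and $G$ is generically globally rigid in $\RR^d$, then $G$ is
$(d+1)$-connected, and $G-e$ is generically rigid for every edge $e$.
\end{theorem}

\section{Stresses as orthogonal representations (mostly review)}\label{sec:or}

Let $\Sym_D$ be the space of real symmetric $D\times D$ matrices. Let $L$ be the
space of real symmetric $n\times n$ matrices $W$ with $W_{ij}=0$ unless
$ij\in E(H)$. In particular, matrices in $L$ have zero diagonal.

\begin{definition}
For a $D\times n$ matrix $V$, put
\[
  \Sigma(V)=\{B\in\Sym_D: v_i^tBv_j=0\text{ for all }ij\in E(H)\},
\]
and define $\mu_V:L\to\Sym_D$ by $\mu_V(W)=VWV^t$.
\end{definition}

Under the trace pairing, $\Sigma(V)$ is the orthogonal complement of the image of
$\mu_V$. Hence
\begin{equation}\label{eq:index}
  \dim\Sigma(V)-\dim\ker\mu_V=\binom{D+1}{2}-|E(H)|.
\end{equation}
Suppose that $V$ is a Gale dual of $\p$. The symmetric matrices $\Omega$ with
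$\Omega P=0$ are exactly the matrices $V^tBV$ with $B\in\Sym_D$. So
$B\mapsto V^tBV$ is a rank-preserving isomorphism from $\Sigma(V)$ to the stress
matrices of $(G,\p)$. This is the duality between rigidity and symmetric tensors
studied in \cite{bdggl,jt}.

Now we let $V$ vary. Let $\cU$ be the set of $D\times n$ matrices of rank $D$ at
which $\dim\Sigma(V)$ is least. It is open, and
\[
  \cX=\{(V,B): V\in\cU,\ B\in\Sigma(V)\}
\]
is a smooth vector bundle over it (Lemma~\ref{lem:constant}). The following
routine fact is proved in the appendix.

\begin{lemma}\label{lem:generic}
For all $V\in\cU$ we have $\dim\Sigma(V)=s$ and $\dim\ker\mu_V=f$. The largest
rank of $B$ over all $(V,B)\in\cX$ is attained by a stress matrix of every generic
framework, and so equals $r$.
\end{lemma}

Let $\cX^\circ$ be the open subset of $\cX$ where $B$ has rank $r$.

\begin{definition}
Given $(V,B)\in\cX^\circ$, let $R=\ker B$ and $E=\RR^D/R$, so that $\dim R=k$ and
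$\dim E=r$. The matrix $B$ induces a non-degenerate symmetric form
$\iprod{\cdot}{\cdot}$ on $E$, which may be indefinite. Let $u_i\in E$ be the image
of $v_i$, and put
\[
  S_i=\operatorname{span}\{u_j:j\in N(i)\},\qquad \alpha_i=\dim S_i.
\]
\end{definition}

The Gram matrix of the $u_i$ is $\Omega=V^tBV$. Thus $u_i\in S_i^\perp$ for every
$i$, which says that the $u_i$ form a pseudo-Euclidean
\defn{orthogonal representation} of $G$. For any subspace $S$ of $E$ we have
$\dim S^\perp=r-\dim S$ and $S^{\perp\perp}=S$, although $S$ and $S^\perp$ may
meet.

A point of $\cX^\circ$ is \defn{typical} if, for every set $A$ of vertices, the
rank of $\{u_i:i\in A\}$ is constant near that point. These ranks are those of sets
of columns of $BV$, so they are lower semicontinuous. Any point that maximizes
their sum is therefore typical.

\section{The Arnold space}\label{sec:arnold}

\begin{definition}
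The \defn{Arnold space} at $(V,B)\in\cX^\circ$ is
\[
  \cA=\{W\in L:\Omega W=0\}=\{W\in L: BVW=0\}.
\]
Equivalently, $W\in L$ lies in $\cA$ when $\sum_jW_{ij}u_j=0$ for every $i$.
\end{definition}

The Strong Arnold Property of $\Omega$ is the statement that $\cA=0$. This section
has two results. The first gives the size of $\cA$.

\begin{proposition}\label{prop:dim}
At every point of $\cX^\circ$ we have $\dim\cA=\binom{k+1}{2}+f$.
\end{proposition}

The second produces a large space on which every element of $\cA$ vanishes.

\begin{proposition}\label{prop:T}
At a typical point of $\cX^\circ$ there is a subspace $T\subseteq E^n$ with the
following properties.
\begin{enumerate}
\item[(a)] $T$ has codimension at most $kr$.
\item[(b)] If $\xi_i\in S_i^\perp$ and $\xi_j=0$ for all $j\ne i$, then $\xi\in T$.
\item[(c)] $\sum_{i,j}W_{ij}\iprod{\xi_i}{\eta_j}=0$ for all $W\in\cA$ and
$\xi,\eta\in T$.
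\item[(d)] Suppose that $u_j\in\operatorname{span}\{u_l:l\in A\}$, where
$j\notin A$. If $\xi\in T$ vanishes on $A$, then
$\xi_j\in\operatorname{span}\{u_l:l\in A\}$.
\end{enumerate}
\end{proposition}

Both are proved by differentiating along paths in $\cX^\circ$.

\subsection{Deformations}

A \defn{deformation} of $(V,B)$ is a pair $(\dot V,\dot B)$, with $\dot V$ a
$D\times n$ matrix and $\dot B\in\Sym_D$, such that
\[
  \dot V^tBV+V^t\dot BV+V^tB\dot V
\]
has a zero in position $ij$ for every $ij\in E(H)$. Pairing this matrix with an
element of $L$ gives
\begin{equation}\label{eq:trace}
  2\tr(\dot V^tBVW)+\tr(\dot B\,VWV^t)=0\qquad\text{(all $W\in L$).}
\end{equation}

\begin{lemma}\label{lem:deform}
Let $(V,B)\in\cX^\circ$. Every $D\times n$ matrix $\dot V$ is part of a
deformation. Every deformation $(\dot V,\dot B)$ is the velocity at $(V,B)$ of a
smooth path in $\cX^\circ$, and it satisfies $y^t\dot Bx=0$ for all $x,y\in R$.
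\end{lemma}

\begin{proof}
Since $\cX$ is a vector bundle, its tangent space at $(V,B)$ has dimension $nD+s$
and projects onto the space of all $\dot V$. Differentiating the equations of
$\cX$ shows that every tangent vector is a deformation. The deformations with
$\dot V=0$ are the pairs $(0,B')$ with $B'\in\Sigma(V)$, so the space of all
deformations has dimension at most $nD+s$. It therefore equals the tangent space.

Along a path $(V_\tau,B_\tau)$ in $\cX^\circ$, the rank of $B_\tau$ is constant. By
Lemma~\ref{lem:constant}, each $x\in R$ extends to a smooth family
$x_\tau\in\ker B_\tau$. Then $\dot Bx+B\dot x=0$, and multiplying by $y^t$ finishes
the proof.
\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Let $\Sym^2R=\{M\in\Sym_D:BM=0\}$. This space is spanned by the matrices
$xy^t+yx^t$ with $x,y\in R$, and it has dimension $\binom{k+1}{2}$. By
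Lemma~\ref{lem:deform},
\begin{equation}\label{eq:vanish}
  \tr(\dot BM)=0\qquad
  \text{(all deformations $(\dot V,\dot B)$ and all $M\in\Sym^2R$).}
\end{equation}

We claim that $\cA=\mu_V^{-1}(\Sym^2R)$. If $BVW=0$, then certainly $BVWV^t=0$.
Conversely, let $W\in L$ have $VWV^t\in\Sym^2R$. By \eqref{eq:trace} and
\eqref{eq:vanish}, $\tr(\dot V^tBVW)=0$ for every deformation. As $\dot V$ is
arbitrary, $BVW=0$.

Next, apply \eqref{eq:vanish} to the deformations $(0,B')$ with $B'\in\Sigma(V)$.
It shows that $\Sym^2R$ is orthogonal to $\Sigma(V)$, and so lies in the image of
$\mu_V$. Thus $\mu_V$ maps $\cA$ onto $\Sym^2R$. The kernel is $\ker\mu_V$, which
has dimension $f$ by Lemma~\ref{lem:generic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
A deformation determines an element $\xi\in E^n$, where $\xi_i$ is the $i$th column
of $\dot V$ taken modulo $R$. Let $T$ be the set of those $\xi$ that come from a
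deformation with $\dot BR=0$.

(a) By Lemma~\ref{lem:deform}, every element of $E^n$ comes from some deformation,
and $\dot B$ always maps $R$ into the Euclidean orthogonal complement of $R$. That
complement has dimension $r$. So $\dot BR=0$ amounts to at most $kr$ linear
conditions.

(b) Take $\dot B=0$, and let the only non-zero column of $\dot V$ be a lift of
$\xi_i$.

(c) Let $\xi$ and $\eta$ come from deformations $(\dot V,\dot B)$ and
$(\dot V',\dot B')$ with $\dot BR=\dot B'R=0$. Choose a path $(V_\tau,B_\tau)$ in
$\cX^\circ$ with velocity $(\dot V,\dot B)$. By Proposition~\ref{prop:dim}, the
Arnold space has constant dimension along the path. Hence $W$ extends to a smooth
family $W_\tau\in L$ with $B_\tau V_\tau W_\tau=0$. Differentiating gives
\[
  \dot BVW+B\dot VW+BV\dot W=0,\qquad \dot W\in L.
\]
The columns of $VW$ lie in $R$, so the first term is zero, and
\begin{equation}\label{eq:Wdot}
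  BV\dot W=-B\dot VW.
\end{equation}
In particular,
\[
  B(V\dot WV^t)B=-B\dot V(BVW)^t=0.
\]
The symmetric matrix $\dot B'$ vanishes on $\ker B$, so $\dot B'=BCB$ for some
matrix $C$. It follows that $\tr(\dot B'\,V\dot WV^t)=0$. Now apply
\eqref{eq:trace} to the deformation $(\dot V',\dot B')$ and the matrix $\dot W$. We
get $\tr(\dot V'^{\,t}BV\dot W)=0$. By \eqref{eq:Wdot},
\[
  \sum_{i,j}W_{ij}\iprod{\xi_i}{\eta_j}=\tr(\dot V'^{\,t}B\dot VW)=0.
\]

(d) We may assume that the $u_l$ with $l\in A$ are linearly independent. Take a
deformation that gives $\xi$ and has $\dot BR=0$, and a path with this velocity.
Because the point is typical, for small $\tau$ there are smooth functions
$a_l(\tau)$ with
\[
  B_\tau\Big(v_j(\tau)-\sum_{l\in A}a_l(\tau)v_l(\tau)\Big)=0.
\]
At $\tau=0$ the vector in parentheses lies in $R$, so it is killed by $\dot B$.
Differentiating therefore gives
$\xi_j=\sum_{l\in A}(a_l\xi_l+\dot a_lu_l)=\sum_{l\in A}\dot a_lu_l$.
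\end{proof}

\section{Leading pairs}\label{sec:leading}

The goal of this section is Theorem~\ref{thm:ineq}. We assume that $s>0$, so that
$r\ge1$, and we fix a typical point of $\cX^\circ$ and a space $T$ as in
Proposition~\ref{prop:T}. The plan is to order the vertices and replace $\cA$ by a
graph and $T$ by a list of subspaces of $E$. Any linear order $<$ on the vertices
will do. This freedom will be used in Section~\ref{sec:equality}.

\subsection{A graph with weights}

\begin{definition}
Let $W\in\cA$ be non-zero. Let $i$ be the last vertex whose row in $W$ is non-zero,
and let $j$ be the last vertex with $W_{ij}\ne0$. We call $ij$ the
\defn{leading pair} of $W$. Since $W$ is symmetric with zero diagonal, $j<i$.

Let $\Gamma$ be the subgraph of $H$ formed by all leading pairs, with no isolated
vertices. We write $g_i$ for the degree of $i$ in $\Gamma$.
\end{definition}

The leading pair is the last non-zero position of $W$ in a fixed linear order on
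positions. So, by Gaussian elimination and Proposition~\ref{prop:dim},
\begin{equation}\label{eq:edges}
  |E(\Gamma)|=\dim\cA=\binom{k+1}{2}+f.
\end{equation}

\begin{definition}
For a vertex $i$, put
\[
  Z_i=\{\xi_i:\xi\in T\text{ and }\xi_l=0\text{ for all }l<i\},\qquad
  c_i=r-\dim Z_i.
\]
We say that $j$ is \defn{dependent at $i$} if $j\in N(i)$ and $u_j$ lies in the
span of $\{u_l:l\in N(i),\ l<j\}$.
\end{definition}

Informally, $Z_i$ is the freedom left to $u_i$ once the earlier vectors are held
still. Exactly $|N(i)|-\alpha_i$ vertices are dependent at $i$.

\begin{lemma}\label{lem:weights}
For every order of the vertices, the following hold.
\begin{enumerate}
\item[(a)] $\sum_ic_i\le kr$.
\item[(b)] $S_i^\perp\subseteq Z_i$, and so $c_i\le\alpha_i$, for every $i$.
\item[(c)] If $ij\in E(\Gamma)$, then $j$ is dependent at $i$ and $i$ is dependent
at $j$. Hence
\[
  g_i\le|N(i)|-\alpha_i\le\Delta-c_i\qquad\text{(all $i\in V(\Gamma)$).}
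\]
\item[(d)] If $ij\in E(\Gamma)$, then $Z_i$ is orthogonal to $Z_j$, and so
$c_i+c_j\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $Z_i$ are the successive quotients of a filtration of $T$, so
$\sum_i\dim Z_i=\dim T$. Parts (a) and (b) now follow from parts (a) and (b) of
Proposition~\ref{prop:T}.

For the rest, let $ij$ be the leading pair of $W$, with $j<i$. Each row of $W$ is a
linear dependence among the $u_l$. Row $i$ is supported on $N(i)$ and has its last
non-zero entry at $j$. Row $j$ is supported on $N(j)$ and has its last non-zero
entry at $i$, because all columns after $i$ are zero. This proves (c).

Let $x\in Z_i$ and $y\in Z_j$. Choose $\xi,\eta\in T$ that vanish before $i$ and
before $j$, respectively, with $\xi_i=x$ and $\eta_j=y$. In the sum
$\sum_{a,b}W_{ab}\iprod{\xi_a}{\eta_b}$, only terms with $a\ge i$ and $b\ge j$ can
contribute. Among these, the only non-zero entry of $W$ is $W_{ij}$. By
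Proposition~\ref{prop:T}(c), $\iprod{x}{y}=0$. The form is non-degenerate, so
$\dim Z_i+\dim Z_j\le r$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
If $\Gamma$ has no edges, then $k=f=0$ by \eqref{eq:edges}, and we are done. So
assume that it has an edge. Every vertex of $\Gamma$ has
$1\le g_i\le\Delta-c_i$. By Lemma~\ref{lem:weights}(d), it follows that
$r<2\Delta$.

The function $\varphi(x)=x/(\Delta-x)$ is strictly increasing and strictly convex
on $[0,\Delta)$. Using each part of Lemma~\ref{lem:weights}, we obtain
\begin{equation}\label{eq:chain}
\begin{aligned}
  kr\ \ge\ \sum_ic_i\ \ge\ \sum_{i\in V(\Gamma)}c_i
  &\ =\sum_{ij\in E(\Gamma)}\Big(\frac{c_i}{g_i}+\frac{c_j}{g_j}\Big)\\
  &\ \ge\sum_{ij\in E(\Gamma)}\big(\varphi(c_i)+\varphi(c_j)\big)
  \ \ge\ 2\,\varphi(r/2)\,|E(\Gamma)|.
\end{aligned}
\end{equation}
Here $\varphi(r/2)=r/(2\Delta-r)$. Cancelling $r$ and using \eqref{eq:edges} gives
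\[
  \binom{k+1}{2}+f\le\frac{k(2\Delta-r)}{2}.
\]
The theorem follows, since $2\Delta-r-k-1=2\Delta-D-1=n+d-2-2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} and Conjecture~\ref{conj:klm}]
If $n=d+1$, then \eqref{eq:dirac} makes $G$ complete, and $s=f=0$. If $n\ge d+2$
and $s>0$, then $f=0$ by Theorem~\ref{thm:ineq}. The criterion for rigidity now
follows from \eqref{eq:maxwell}. For the conjecture, $\delta\ge2d-d(d+1)/n$ gives
$m\ge n\delta/2\ge dn-\binom{d+1}{2}$.
\end{proof}

\section{The case of equality}\label{sec:equality}

If $s>0$ and \eqref{eq:dirac} is strict, then Theorem~\ref{thm:ineq} forces $k=0$,
which gives global rigidity. At the threshold itself, $k$ can be positive. We show
that this happens for only one reason.

\begin{proposition}\label{prop:equality}
Suppose that $\delta\ge(n+d)/2-1$, $s>0$ and $k\ge1$. Then $2\Delta=D+1$, and $H$
has a component isomorphic to $K_{\Delta,\Delta}$.
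\end{proposition}

We keep these hypotheses until the proposition is proved. Since $f\ge0$,
Theorem~\ref{thm:ineq} gives $2\Delta=D+1$ and $f=0$. So $\Gamma$ has an edge and
the two ends of \eqref{eq:chain} are equal, \emph{for every order of the vertices}.
Put $a=r/2$.

\begin{lemma}\label{lem:tight}
For every order, the following hold.
\begin{enumerate}
\item[(a)] If $c_i>0$, then $i\in V(\Gamma)$.
\item[(b)] If $i\in V(\Gamma)$, then $|N(i)|=\Delta$, $\alpha_i=c_i=a$ and
$Z_i=S_i^\perp$. Every vertex that is dependent at $i$ is adjacent to $i$ in
$\Gamma$.
\item[(c)] If $ij\in E(\Gamma)$, then $S_j=S_i^\perp$.
\end{enumerate}
In particular, $a$ is an integer with $1\le a<\Delta$.
\end{lemma}

\begin{proof}
Part (a) is equality in the second step of \eqref{eq:chain}. Equality in the last
step gives $c_i=c_j=a$ on every edge of $\Gamma$. Since $a>0$, equality in the step
before it gives $g_i=\Delta-c_i$. So both inequalities in
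Lemma~\ref{lem:weights}(c) are equalities. Together with
Lemma~\ref{lem:weights}(b), this proves (b). For (c), the spaces $Z_i=S_i^\perp$
and $Z_j=S_j^\perp$ are orthogonal and have complementary dimensions.
\end{proof}

\subsection{The support of the Arnold space}

Let $Q$ be the set of vertices $i$ such that some $W\in\cA$ has a non-zero row $i$.
This set is non-empty and does not depend on the order. We always have
$V(\Gamma)\subseteq Q$. Conversely, if $i\in Q$ is placed last, then
$i\in V(\Gamma)$.

\begin{lemma}\label{lem:local}
Let $i\in Q$. Then $|N(i)|=\Delta$, and any $a$ of the vectors $u_j$ with
$j\in N(i)$ form a basis of $S_i$. Moreover, every $j\in N(i)$ lies in $Q$ and has
$S_j=S_i^\perp$.
\end{lemma}

\begin{proof}
In this proof, $i$ is always placed last. Lemma~\ref{lem:tight}(b) gives
$|N(i)|=\Delta$ and $\dim S_i=a$.

Let $C\subseteq N(i)$ index a minimal linearly dependent set of vectors. Place $C$
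first, and let $j$ be its last element. Then $j$ is dependent at $i$, so
$j\in V(\Gamma)$ and $\dim Z_j=a$. By Proposition~\ref{prop:T}(d), $Z_j$ lies in the
span of the vectors indexed by $C\setminus\{j\}$. Hence $|C|\ge a+1$, and any $a$ of
our vectors are independent.

Now take any $j\in N(i)$, and place it after the other vertices of $N(i)$. There
are $\Delta-1\ge a$ of these, so $j$ is dependent at $i$. Hence $ij\in E(\Gamma)$,
and Lemma~\ref{lem:tight}(c) applies.
\end{proof}

Thus $Q$ is a union of components of $H$, each of them $\Delta$-regular. The
lemma, applied at a neighbor of $w$, also shows that $u_w\ne0$ for all $w\in Q$.

\begin{lemma}\label{lem:closed}
If $i$ and $w$ are distinct vertices of $Q$ and $S_w=S_i^\perp$, then $w\in N(i)$.
\end{lemma}

\begin{proof}
Suppose not. Place $w$ first, then the vertices $j_1,\dots,j_\Delta$ of $N(i)$, and
place $i$ last. We have $0\ne u_w\in S_w^\perp=S_i$. The $a+1$ vectors
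$u_w,u_{j_1},\dots,u_{j_a}$ all lie in the $a$-dimensional space $S_i$. So, for
some $j\in\{j_1,\dots,j_a\}$, the vector $u_j$ is in the span of its predecessors.
By Proposition~\ref{prop:T}(d), $Z_j\subseteq S_i$. Hence $c_j>0$, and
$j\in V(\Gamma)$ by Lemma~\ref{lem:tight}(a).

Since $i$ is last, Lemma~\ref{lem:local} shows that $i$ is dependent at $j$. So
$ij\in E(\Gamma)$ by Lemma~\ref{lem:tight}(b). But then $j$ is dependent at $i$,
which contradicts the independence of $u_{j_1},\dots,u_{j_a}$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
Let $K$ be a component of $H$ contained in $Q$. By Lemma~\ref{lem:local}, there is
a subspace $S$ such that $S_i$ alternates between $S$ and $S^\perp$ along the edges
of $K$. If $S\ne S^\perp$, then $K$ is bipartite, and it is complete bipartite by
Lemma~\ref{lem:closed}. Being $\Delta$-regular, it is $K_{\Delta,\Delta}$.

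It remains to rule out $S=S^\perp$. In that case, Lemma~\ref{lem:closed} shows that
$K$ is complete, with $\Delta+1\ge a+2$ vertices. Place these first and call them
$1,\dots,\Delta+1$. By Lemma~\ref{lem:local}, any $a$ of their vectors form a basis
of $S$. Proposition~\ref{prop:T}(d) gives $Z_{a+1}\subseteq S$, so $c_{a+1}>0$ and
$a+1\in V(\Gamma)$. The vertex $a+2$ is dependent at $a+1$, so these two vertices
form the leading pair of some non-zero $W\in\cA$.

This $W$ vanishes outside its first $a+2$ rows and columns. The linear dependences
among $u_1,\dots,u_{a+2}$ form a plane. Let $Y$ be an $(a+2)\times2$ matrix whose
columns span it, and write its rows as $y_l^t$. Any two of the $y_l$ are linearly
independent, since no non-zero dependence involves only $a$ of the vectors. The
columns of $W$ are dependences and $W$ is symmetric, so its non-zero block is
$YCY^t$ for a non-zero symmetric $2\times2$ matrix $C$. The diagonal of $W$ is
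zero, so $y_l^tCy_l=0$ for all $l$. Thus a non-zero binary quadratic form vanishes
on $a+2\ge3$ distinct lines, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Necessity follows from Theorem~\ref{thm:hendrickson} and \eqref{eq:maxwell}. For
sufficiency, $m>dn-\binom{d+1}{2}$ gives $s>0$. Suppose that $k\ge1$. By
Proposition~\ref{prop:equality}, $G$ has two disjoint sets of $\Delta$ vertices
with no edge between them. Deleting the other $n-2\Delta=d$ vertices disconnects
$G$, a contradiction. So $k=0$, and Theorem~\ref{thm:connelly} applies.
\end{proof}

\section{Examples and applications}\label{sec:apps}

\subsection{The degree bound is best possible}

Take two cliques of the same size, at least $d+2$, with exactly $d-1$ common
vertices. This graph has $\delta=(n+d-3)/2$, and both $s$ and $f$ are positive. So
the hypothesis of Theorem~\ref{thm:rigid} cannot be weakened.

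The graph $K_{5,5}$ is $4$-connected and has $25>24$ edges, but it is not
generically globally rigid in $\RR^3$ \cite{connelly91}. It also has
$\delta=(n+d-3)/2$. Now form the cone over this graph and raise $d$ by one. This
raises $n$, $\delta$ and the connectivity by one, and it leaves
$m-dn+\binom{d+1}{2}$ unchanged. By \cite{cw}, the cone is not generically globally
rigid either. Repeating the step shows that the hypothesis of
Theorem~\ref{thm:global} cannot be weakened for any $d\ge3$.

\subsection{Exact degree thresholds}

Jord\'an, Liu and Vill\'anyi \cite[Question 1]{jlv} ask for the least minimum
degree that forces rigidity. Conjecture~\ref{conj:klm} gives an upper bound on it.
Our theorems give its exact value, and that of its global counterpart.

\begin{corollary}
Let $n\ge d+2$. The least integer $\delta_0$ such that every $n$-vertex graph with
$\delta\ge\delta_0$ is generically rigid in $\RR^d$ is
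\[
  \max\left\{\left\lceil\frac{n+d-2}{2}\right\rceil,\
  \left\lceil 2d-\frac{d(d+1)+1}{n}\right\rceil\right\}.
\]
For generic global rigidity, it is
\[
  \max\left\{\left\lceil\frac{n+d-1}{2}\right\rceil,\
  \left\lceil 2d-\frac{d(d+1)-1}{n}\right\rceil\right\}.
\]
\end{corollary}

\begin{proof}
For $0\le\delta\le n-1$, the least number of edges in an $n$-vertex graph of
minimum degree $\delta$ is $\lceil n\delta/2\rceil$. So the second terms are the
least degrees that force $m\ge dn-\binom{d+1}{2}$ and $m>dn-\binom{d+1}{2}$,
respectively.

The first terms are the least degrees that force $d$-connectivity and
$(d+1)$-connectivity. They suffice because two non-adjacent vertices have at least
$2\delta-n+2$ common neighbors in $G$. They are needed because of the graphs made
from two cliques, of sizes as equal as possible, with $d-1$ or $d$ common vertices.

Rigid graphs are $d$-connected, so all of these conditions are necessary. They are
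sufficient by Theorems~\ref{thm:rigid} and~\ref{thm:global}.
\end{proof}

The same paper conjectures that, for $n>2d+2$, it is enough for rigidity that any
two non-adjacent vertices have degree sum at least $n+d-2$. We do not prove this.
The convexity step in \eqref{eq:chain} uses the bound on each degree separately.

\subsection{Maximum likelihood thresholds}

The \defn{maximum likelihood threshold} $\mlt(G)$ is the least sample size for
which the maximum likelihood estimator in the Gaussian graphical model of $G$
exists almost surely. It is at most the generic completion rank $\gcr(G)$
\cite{uhler}. If generic frameworks of $G$ in $\RR^{d+1}$ have no non-zero stress,
then $\gcr(G)\le d+2$ \cite{gs}. If $n\ge d+2$ and $G$ is generically globally
rigid in $\RR^d$, then $\mlt(G)\ge d+2$ \cite{mlt}. For dense graphs these bounds
meet, at a value given by counting edges.

\begin{corollary}
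Let $1\le d\le n-2$, and suppose that
\[
  dn-\binom{d+1}{2}<m\le(d+1)n-\binom{d+2}{2}.
\]
If $\delta\ge(n+d-1)/2$, then $\mlt(G)=\gcr(G)=d+2$.
\end{corollary}

\begin{proof}
The graph is $(d+1)$-connected, so it is generically globally rigid in $\RR^d$ by
Theorem~\ref{thm:global}. It also satisfies \eqref{eq:dirac} in dimension $d+1$.
There \eqref{eq:maxwell} gives $s\le f$, so $s=0$ by Theorem~\ref{thm:rigid}.
\end{proof}

\appendix

\section{Constant rank and genericity}

We used the following standard consequence of Cramer's rule.

\begin{lemma}\label{lem:constant}
If a linear map depends smoothly on a point of a manifold and has constant rank,
then its kernels form a smooth vector bundle. In particular, a vector in one kernel
extends locally to a smooth family of kernel vectors.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Let $r'$ be the largest rank of $B$ over $\cX$. Let $\cU'$ be the set of $V\in\cU$
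for which $\Sigma(V)$ contains a matrix of rank $r'$. The set $\cU$ is Zariski open
and defined over $\QQ$. By Cramer's rule, it is covered by Zariski open sets on
which $\Sigma(V)$ has a basis $B_1(V),B_2(V),\dots$ whose entries are rational
functions over $\QQ$. On such a set, $V\in\cU'$ exactly when some $r'\times r'$
minor of $\sum_l x_lB_l(V)$ is a non-zero polynomial in the $x_l$. So $\cU'$ is
non-empty, Zariski open and defined over $\QQ$. It is invariant under row
operations and under scaling columns by non-zero numbers.

Choose $V\in\cU'$ with every $D$ columns independent. Since $n>D$, its kernel
contains a vector with no zero entry. After scaling columns, as in
\cite{alfakih}, we may take this to be the all ones vector. Then $V$ is a Gale dual
of some configuration. A Gale dual can be chosen locally as a rational function of
$\p$. Hence the affinely spanning configurations whose Gale duals lie in $\cU'$
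form a non-empty Zariski open set defined over $\QQ$, and this set contains every
generic configuration.

It follows that $r'=r$ and that $\dim\Sigma(V)=s$ on $\cU$. Comparing
\eqref{eq:maxwell2} with \eqref{eq:index} gives $\dim\ker\mu_V=f$.
\end{proof}

\end{document}
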